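\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\nr}{N_{\mathbb R}}
\newcommand{\mr}{M_{\mathbb R}}
\newcommand{\dd}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\A}{\mathcal A}

\title{The number of faces of a tropical wave front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tropical wave front propagation instantly turns a convex body in $\R^n$ into a polytope. The paper determines how many faces this polytope can have. For every convex body, the number $f(t)$ of faces at time $t$ is $o(t^{-n(n-1)/2})$, and $f(t)\,t^{n(n-1)/2-1}$ is integrable. This is exact: every non-increasing function with this integrability property is exceeded, for all small $t$, by the face numbers of some body. For uniformly convex bodies, with no smoothness assumed, the number of $k$-faces is asymptotic to $t^{-n(n-1)/(n+1)}$ times a universal multiple of the affine surface area.
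\end{abstract}
\maketitle

\section{Introduction}
Recall that an {\em inner parallel body} of a convex body $\Phi\subset\R^n$ is obtained by pushing all support hyperplanes inwards through the same Euclidean distance. In tropical geometry the unit normals are replaced by primitive integer covectors $\lambda$, and in time $t$ a support half-space $\{\lambda\le c\}$ becomes $\{\lambda\le c-t\}$. The moved half-spaces cut out a body $\Phi(t)$, whose boundary is the {\em tropical wave front}. Mikhalkin and Shkolnikov \cite{MS} proved that in the plane $\Phi(t)$ is a finite polygon for each $t>0$, whatever the compact convex domain $\Phi$. In higher dimensions it is likewise a polytope.

How large can this finite object be? Let $f_k(t)$ be the number of $k$-dimensional faces of $\Phi(t)$, let $f=f_0+\dots+f_{n-1}$, and set
$$\kappa=\frac{n(n-1)}2,\qquad \alpha=\frac{n(n-1)}{n+1}.$$
Theorem \ref{thm-upper} says that every convex body of diameter $D$ satisfies
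$$f(t)\le C_n(D/t)^\kappa\qquad\text{and}\qquad\int f(t)\,t^{\kappa-1}dt\le C_nD^\kappa .$$
Theorem \ref{thm-lower} is the converse. Together they describe all possible rates of growth: {\em a non-increasing function $\varphi\ge 0$ on $(0,1]$ is dominated near $0$ by the face number $f$ of some convex body if and only if $\int_0^1\varphi(t)t^{\kappa-1}dt<\infty$.} For instance, in $3$-space a front can have $t^{-3}|\log t|^{-2}$ vertices for all small $t$, but not $t^{-3}|\log t|^{-1}$.

Curved bodies produce far fewer faces. By Theorem \ref{thm-asymp}, if $\Phi$ is uniformly convex then
$$f_k(t)\sim c_{n,k}\,\Omega(\Phi)\,t^{-\alpha}\qquad(t\to0),$$
where $\Omega$ is the affine surface area, and $c_{n,k}>0$ depends only on $n$ and $k$. These constants are integrals over the space of lattices, which we do not evaluate.

Part I introduces the fronts and reduces the count of faces to a volume estimate. Part II proves this estimate. Part III constructs the extremal bodies. Part IV, which uses only Part I, treats uniformly convex bodies.

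For a lattice polytope $\Phi$ the body $\Phi(1)$ is its {\em Fine interior}, see \cite{Ba,GH}. Finiteness of the front of an arbitrary body in $\R^n$ appears in \cite{KLS,Sh}. In the plane, integrability of $f$ follows from the Noether formula of \cite[\S14]{MS}, see \cite[\S5]{Sh}, so Theorem \ref{thm-upper} is known for $n=2$. For $n\ge3$ we know of no earlier bound on the growth of $f$ for general bodies. Kalinin, Lupercio and Shkolnikov \cite{KLS} found the law $t^{-2/3}$ for plane domains with $C^3$ boundary of positive curvature, and left its higher-dimensional analogues open. According to \cite{Sh}, Kalinin has communicated a formula involving affine surface area for the residue of the tropical zeta function of a smooth positively curved body in higher dimensions. That function records the volumes of the fronts rather than their face numbers. The exponent $\alpha$ is familiar from the integer hull of a large ball \cite{BL2}.

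The tools come from several places. Counting faces by packings of Macbeath regions is standard in convex approximation, see \cite{BL,ADM}. The function $b$ of Section \ref{sec-macbeath} is the universal barrier of \cite{NN}. Our weights $\beta_k$ resemble the functions on the space of lattices used in \cite{EMM}. In Part IV we follow the approach to lattice statistics through equidistribution of horospheres, as in \cite{Ma}, and use a tail bound of Str\"ombergsson \cite{St}. For the classical facts of convexity we refer to \cite{Sc}.

We work in $\nr=N\otimes\R$, where $N$ is a lattice of rank $n\ge2$ with dual lattice $M\subset\mr$. A basis of $N$ is fixed and declared orthonormal, and $\B$ is the unit ball. Volume $\vol_L$ in a rational subspace $L$ is normalized by the lattice $L\cap N$. A {\em dyadic} number is an integer power of $2$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $n$.

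\bigskip
\noindent{\bf\Large Part I. Wave fronts in tropical space.}
\section{Wave fronts and their normal cones}
Let $\Phi\subset\nr$ be a convex body, i.e.\ a compact convex set with non-empty interior, and let $h(\xi)=\max_\Phi\xi$ be its support function. For $p\in\Phi$ and $\xi\in\mr$ put $d_\xi(p)=h(\xi)-\xi(p)$. This is sublinear in $\xi$, and
\begin{equation}\label{eq-dist}
d_\xi(p)\ge|\xi|\dist(p,\dd\Phi).
\end{equation}

\begin{definition}
We set
$$F(p)=\inf_{\lambda\in M\setminus0}d_\lambda(p),\qquad \Phi(t)=\{p\in\Phi: F(p)\ge t\},\qquad t_\Phi=\max F.$$
A non-zero $\lambda\in M$ is {\em active} at $p$ if $d_\lambda(p)=F(p)$. The set of active covectors is denoted by $\Act(p)$.
\end{definition}
At an interior point the active covectors are primitive. We recall the proof of the following known statement.

\begin{proposition}\label{prop-polytope}
For $0<t<t_\Phi$ the set $\Phi(t)$ is an $n$-dimensional polytope in the interior of $\Phi$. Its normal cone at a vertex $x$ is spanned by $\Act(x)$.
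\end{proposition}
\begin{proof}
If $p\in\dd\Phi$ then $d_\xi(p)=0$ along a ray in $\mr$. By Dirichlet's theorem, non-zero lattice points come arbitrarily close to this ray, so $F(p)=0$. Hence $\Phi(t)$ is a compact convex subset of the interior. By \eqref{eq-dist}, all but finitely many of the inequalities $d_\lambda\ge t$ hold strictly on a fixed neighbourhood of $\Phi(t)$. Finally, $F>t$ on a non-empty open set.
\end{proof}

For an interior point $p$ let $K_p=\{\xi:d_\xi(p)\le1\}$ be the polar body of $\Phi-p$. For a vertex $x$ of $\Phi(t)$ let $\Delta_x=\conv(\Act(x)\cup\{0\})$, so that $\Delta_x\subset tK_x$. Define the non-increasing function
$$G_\Phi(t)=\vol\bigcup_{p\in\Phi(t)}K_p .$$

\begin{lemma}\label{lem-count}
A vertex $x$ lies in at most $2^nn!\vol\Delta_x$ faces of $\Phi(t)$. Consequently $f(t)\lesssim t^nG_\Phi(t)$.
\end{lemma}
\begin{proof}
The faces through $x$ correspond to the faces of $\Delta_x$ through its vertex $0$. Triangulate $\Delta_x$ into at most $n!\vol\Delta_x$ lattice simplices. Each face of $\Delta_x$ through $0$ has the same linear span as a face through $0$ of one of these simplices. This proves the first claim. The polytopes $\Delta_x$ lie in different normal cones, so their interiors are disjoint, and the second claim follows.
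\end{proof}

\begin{lemma}\label{lem-ball}
Let $\Psi=\Phi+\B$.
\begin{enumerate}
\item We have $G_\Phi\le G_\Psi$.
\item If $\lambda$ is active for $\Phi$ at a point $p$ with $F(p)=s>0$, then $\lambda$ is the outer normal to a facet of $\Psi(t)$ for all $0<t\le s$.
\item The fronts of $\Psi$ satisfy $f_k(t)\ge2^{-n}f_{n-1}(t)$ for $0\le k\le n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p\in\Phi$, $\xi\ne0$ and $p'=p+\xi/|\xi|$ we have
$$d^\Psi_\eta(p')=d_\eta^\Phi(p)+|\eta|-\eta\cdot\xi/|\xi|\ge d^\Phi_\eta(p),$$
with equality exactly for $\eta\in\R_{\ge0}\xi$. This gives (1).

For (2) take $\xi=\lambda$, and let $x\in\Psi$ satisfy $d^\Psi_\lambda(x)=0$. At the point $\frac tsp'+(1-\frac ts)x$ we have $d^\Psi_\lambda=t$, while $d^\Psi_\mu>t$ for all other $\mu\in M\setminus0$. So this point is in the relative interior of a facet of $\Psi(t)$.

For (3), let $\lambda\neq\mu$ be active at a vertex $x$ of $\Psi(t)$. They are primitive, and they are not opposite since $\Psi(t)$ has interior points. Strict convexity of the norm gives $d^\Psi_{(\lambda+\mu)/2}(x)<t$, so $\lambda\not\equiv\mu$ modulo $2M$. Thus each face lies in at most $2^n$ facets, while each facet contains a $k$-face.
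\end{proof}

\section{Growth of the number of faces}
\begin{theorem}\label{thm-upper}
Let $\Phi\subset\nr$ be a convex body of diameter $D$. Then
$$\int_0^{t_\Phi}f(t)\,t^{\kappa-1}dt\le C_nD^\kappa .$$
Furthermore, $f(t)\le C_n(D/t)^\kappa$ for $0<t<t_\Phi$, and $f(t)=o(t^{-\kappa})$ as $t\to0$.
\end{theorem}

\begin{theorem}\label{thm-lower}
Let $\varphi:(0,1]\to[0,\infty)$ be a non-increasing function with $\int_0^1\varphi(t)t^{\kappa-1}dt<\infty$. Then there is a convex body in $\nr$ with $C^1$ boundary such that $f_k(t)\ge\varphi(t)$ for all $0\le k\le n-1$ and all $0<t\le\frac1{20}$.
\end{theorem}

Theorem \ref{thm-lower} is proved in Part III. Theorem \ref{thm-upper} comes from the next statement, which occupies Part II.

\begin{proposition}\label{prop-main}
If $\Phi$ contains a unit ball and has diameter at most $3$, then
$$\sum_{t\ \mathrm{dyadic}}t^{\kappa+n}G_\Phi(t)\lesssim1 .$$
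\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Dilating $\Phi$ and $t$ simultaneously, we may assume $D=1$. By Lemma \ref{lem-ball}(1), the conclusion of Proposition \ref{prop-main} passes from $\Phi+\B$ to $\Phi$. By Lemma \ref{lem-count}, we have $s^\kappa f(s)\lesssim t^{\kappa+n}G_\Phi(t)$ for $t\le s<2t$. All three claims follow.
\end{proof}

The {\em caustic} of $\Phi$ is the corner locus of $F$. Its vertices are the interior points $x$ at which $m(x)=n!\vol\conv\Act(x)$ is positive.

\begin{corollary}
The vertices of the caustic of any convex body satisfy $\sum_x m(x)F(x)^\kappa\lesssim D^\kappa$.
\end{corollary}
\begin{proof}
Assume $D=1$. The polytopes $\conv\Act(x)\subset F(x)K_x$ are subdifferentials of the convex function $-F$, so their interiors are disjoint. Hence the sum of $m(x)$ over $t\le F(x)<2t$ is $\lesssim t^nG_\Phi(t)$, and we sum over dyadic $t$ as above.
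\end{proof}

\bigskip
\noindent{\bf\Large Part II. The upper bound.}
\section{Macbeath regions and the barrier}\label{sec-macbeath}
In this part $\Phi$ is as in Proposition \ref{prop-main}. Note that the points of $\Phi$ within distance $\rho$ of $\dd\Phi$ have total volume $\lesssim\rho$.

For an interior point $p$ consider the centred {\em Macbeath region} and its volume,
$$B_p=(\Phi-p)\cap(p-\Phi),\qquad V_p=\vol B_p .$$
The body $B_p$ is the unit ball of the norm $\|v\|_p=\max_{\xi\in K_p}|\xi(v)|$. Since $K_p$ lies in the polar of $B_p$, John's theorem gives $\vol K_p\lesssim V_p^{-1}$.

Write $p\preceq_Cq$ if $d_\xi(p)\le Cd_\xi(q)$ for all $\xi$, i.e.\ if $\Phi-p\subset C(\Phi-q)$. This implies
$$B_p\subset CB_q,\qquad K_q\subset CK_p,\qquad F(p)\le CF(q).$$
The relation always holds with $C=1+\|p-q\|_q$. We call $p$ and $q$ {\em $C$-close} if $p\preceq_Cq$ and $q\preceq_Cp$. For example, the points of the {\em cell} $U_q=q+\frac14B_q$ are $\frac43$-close to $q$.

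Fix a maximal set $\mathcal N$ of interior points no two of which are $2$-close. Every interior point is $2$-close to a point of $\mathcal N$. The cells $U_q$, $q\in\mathcal N$, are disjoint because $(4/3)^2<2$. Therefore
\begin{equation}\label{eq-G}
G_\Phi(t)\lesssim\sum_{q\in\mathcal N\cap\Phi(t/2)}V_q^{-1}\lesssim\int_{\Phi(t/4)}V_p^{-2}\,dp .
\end{equation}

Define the {\em barrier} $b(p)=\log\int_{\mr}e^{-d_\xi(p)}d\xi$, and let $Q_p$ be its Hessian.

\begin{lemma}\label{lem-barrier}
We have $\nabla b(p)\in nK_p$ and $Q_p(v)\asymp\|v\|_p^2$. In particular, $b$ is strictly convex.
\end{lemma}
\begin{proof}
The gradient and the Hessian are the mean and the covariance of $\xi$ under the probability density $e^{-d_\xi(p)}/(n!\vol K_p)$. Under this density $d_\xi(p)$ has mean $n$ and second moment $n(n+1)$. Jensen's inequality gives the first claim, and $|\xi(v)|\le d_\xi(p)\|v\|_p$ gives the upper bound for $Q_p$. The density is at least a constant times the uniform probability density on $K_p$. By John's theorem, the variance of a linear function on a convex body is $\gtrsim$ the square of its oscillation. As $0\in K_p$, this gives the lower bound.
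\end{proof}

We also use a standard consequence of the Brunn--Minkowski inequality. Let $B$ be an origin-symmetric convex body in a rational subspace $L$, and let $\mu$ be a primitive integer covector on $L$ with kernel $L'$. Then
\begin{equation}\label{eq-slice}
\vol_LB\asymp\vol_{L'}(B\cap L')\cdot\max_B\mu .
\end{equation}

\section{Central points}
The plan is to move a point of $\Phi(t)$ to the centres of rational sections of growing dimension, keeping track of the loss in \eqref{eq-G} at each move.

\begin{definition}
Let $L\subset\nr$ be a rational subspace. An interior point $p$ is {\em $L$-central} if $(\Phi-p)\cap L\subset9nB_p$.
\end{definition}

By the Minkowski--Radon inequality, the centroid $c$ of a section $\Phi\cap(p+L)$ satisfies
\begin{equation}\label{eq-centroid}
(\Phi-c)\cap L\subset nB_c .
\end{equation}
It follows that every point which is $3$-close to $c$ is $L$-central.

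\begin{lemma}\label{lem-lift}
Suppose that $p$ is $L$-central, and that $w_\pm\in\Phi-p$ satisfy $w_++w_-\in L$. Then $\|w_+-w_-\|_p\lesssim1$.
\end{lemma}
\begin{proof}
The midpoint $w_0$ of $w_+$ and $w_-$ lies in $9nB_p$. So both vectors $\pm\frac12(w_+-w_-)=w_\pm-w_0$ lie in $(1+9n)(\Phi-p)$.
\end{proof}

Khinchin's {\em flatness theorem} (see \cite{KL}) states the following. If the interior of a convex body misses a translate of a lattice, then the oscillation on this body of some non-zero element of the dual lattice is bounded in terms of the dimension alone.

\begin{lemma}\label{lem-step}
Let $1\le k\le n-1$, and let $p\in\Phi(t)$ be $L'$-central, where $\dim L'=k-1$. There is a rational subspace $L\supset L'$ of dimension $k$ with the following property. Let $c$ be the centroid of $\Phi\cap(p+L)$, and put
$$a=\vol_{L'}(B_c\cap L'),\qquad A=\vol_L(B_c\cap L).$$
Then $a\lesssim1$, $\|p-c\|_c\le n$, $p\preceq_{n+1}c$, and
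\begin{equation}\label{eq-grad}
|\nabla b(p)(v)|\lesssim\frac A{at}\,\|v\|_c\qquad\text{for all }v\in\nr .
\end{equation}
\end{lemma}
Here a point has volume $1$, so $a=1$ if $k=1$.
\begin{proof}
For any $L$, the claims preceding \eqref{eq-grad} follow from \eqref{eq-centroid} and from the fact that $L'\cap N$ has Euclidean covolume at least $1$.

Let $M'=M\cap L'^\perp$. Since $F(p)\ge t$, the relative interior of $tK_p\cap L'^\perp$ contains no non-zero point of $M'$, so it misses a coset of $2M'$. The flatness theorem gives a primitive $v_0\in N/(N\cap L')$ with $|\xi(v_0)|\lesssim1/t$ on $K_p\cap L'^\perp$. The polar of this body is the image of $\Phi-p$ in $\nr/L'$. Hence this image contains $\pm\gamma tv_0$, where $\gamma=\gamma(n)>0$.

Let $L$ be the preimage of the line $\R v_0$, and let $\mu$ be the primitive covector on $L$ with kernel $L'$ and $\mu(v_0)=1$. Applying Lemma \ref{lem-lift} to lifts of $\pm\gamma tv_0$, we get $w\in B_p\cap L$ with $\mu(w)\gtrsim t$.

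Put $\ell=\max_{B_c\cap L}\mu$. Then $\ell\asymp A/a$ by \eqref{eq-slice}, and $\ell\gtrsim t$ since $B_p\subset(n+1)B_c$. Also $|\mu(c-p)|\le n\ell$. So $c-p-sw\in L'$ for some $s$ with $|s|\lesssim\ell/t$. This vector lies in $(1+|s|)(\Phi-p)$, and hence, by centrality, in $9n(1+|s|)B_p$. We conclude that $\|c-p\|_p\lesssim\ell/t$. Thus $c\preceq_Cp$ with $C\lesssim\ell/t$, and $\nabla b(p)\in nK_p\subset nCK_c$.
\end{proof}

Let $\beta_k(p)$ be the supremum of $\vol_L(B_p\cap L)$ over the rational $k$-dimensional subspaces $L$ for which $p$ is $L$-central, or $0$ if there are none. Thus $\beta_0=1$. Put
$$I_k(t)=\int_{\Phi(t)}\beta_k(p)^{n-k+1}\,V_p^{-2}\,dp .$$

Fix $t$ and $1\le k\le n-1$, and write $m=n-k+1\ge2$. To each $p\in\Phi(t)$ with $\beta_{k-1}(p)>0$ we attach the following {\em data}:
\begin{itemize}
\item a subspace $L'$ of dimension $k-1$ for which $p$ is central and $\vol_{L'}(B_p\cap L')\ge\frac12\beta_{k-1}(p)$;
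\item the objects $L,c,a,A$ of Lemma \ref{lem-step};
\item a point $q\in\mathcal N$ which is $2$-close to $c$.
\end{itemize}
The choices are made from countable sets, and we make them measurably.

\begin{lemma}\label{lem-cell}
Let $E$ be a measurable set of points with the same $q$ and with $A\le A_0$. Then
$$\int_E\beta_{k-1}^{m+1}V_p^{-2}dp\lesssim t^{-m}A_0^m\,V_q^{-1}.$$
\end{lemma}
\begin{proof}
Let $E'\subset E$ be given by $a_0\le a<2a_0$ for a dyadic $a_0$, and put $T=A_0/(a_0t)$. In this proof we use the Euclidean structure $Q_q$. The bodies $B_q$ and $B_c$ are then comparable to the unit ball. On $E'$ we have $|p-q|\lesssim1$ and $|\nabla b(p)|\lesssim T$.

Let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $Q_p$. By Lemma \ref{lem-barrier}, $B_p$ is comparable to an ellipsoid with semi-axes $\sigma_i^{-1/2}$, and $\sigma_n\gtrsim1$ since $p\preceq_{n+1}c$. The volume of a $(k-1)$-dimensional central section of an ellipsoid is at most a constant times the product of its $k-1$ longest semi-axes. Hence
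$$V_p\asymp V_q(\sigma_1\cdots\sigma_n)^{-1/2},\qquad \beta_{k-1}(p)\lesssim a_0(\sigma_{m+1}\cdots\sigma_n)^{-1/2}.$$
So the integrand is $\lesssim a_0^{m+1}V_q^{-2}\sigma_1\cdots\sigma_m$.

The map $p\mapsto p+\nabla b(p)/T$ is the gradient of a strictly convex function, hence injective. Its Jacobian $\prod(1+\sigma_i/T)$ is at least $\sigma_1\cdots\sigma_m/T^m$. It sends $E'$ into a ball of bounded radius, whose lattice volume is $\lesssim V_q$. Therefore the integral over $E'$ is
$$\lesssim a_0^{m+1}T^mV_q^{-1}=a_0\,t^{-m}A_0^mV_q^{-1}.$$
It remains to sum over dyadic $a_0\lesssim1$.
\end{proof}

\begin{corollary}\label{cor-chain}
There is a dyadic $\gamma=\gamma(n)$ such that
$$t^{\kappa+n}G_\Phi(t)\lesssim t^3I_{n-2}(\gamma t).$$
\end{corollary}
\begin{proof}
For $q\in\mathcal N$ let $A_0$ be the supremum of $A$ over the points to which $q$ is attached. The points of $U_q$ are $3$-close to each of the corresponding centroids. So on $U_q$ we have $\beta_k\gtrsim A_0$ and $F\ge t/(3n+3)$. Thus $A_0^mV_q^{-1}\lesssim\int_{U_q}\beta_k^mV_p^{-2}dp$. As the cells are disjoint, Lemma \ref{lem-cell} gives
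$$I_{k-1}(t)\lesssim t^{-(n-k+1)}\,I_k\bigl(t/(3n+3)\bigr).$$
Start from \eqref{eq-G} and apply this for $k=1,\dots,n-2$. The exponents add up to $\kappa+n-3$.
\end{proof}

\section{Hyperplane sections}
To prove Proposition \ref{prop-main} it remains to show that
\begin{equation}\label{eq-goal}
\sum_{t\ \mathrm{dyadic}}t^3I_{n-2}(t)\lesssim1 .
\end{equation}
For each dyadic $t$ we use the data of the previous section with $k=n-1$ and $m=2$. Now $L=\ker\lambda$ for a primitive $\lambda\in M$, whose sign we choose so that $d_\lambda(p)\le d_{-\lambda}(p)$. Put
$$z=d_\lambda(p)=d_\lambda(c),\qquad z_\lambda=(2|\lambda|)^{-2n-1},$$
and define a dyadic $\delta$ by $\delta\le z<2\delta$. Since $t\le F(p)\le z$, we have $t\le\min(\delta,3)$. Call $p$ {\em shallow} if $z\le z_\lambda$, and {\em deep} otherwise.

\begin{lemma}\label{lem-deep}
The deep points contribute $\lesssim1$ to \eqref{eq-goal}.
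\end{lemma}
\begin{proof}
The body $\Phi-c$ contains vectors on which $\lambda$ takes the values $z$ and $-z$. By Lemma \ref{lem-lift}, $\max_{B_c}\lambda\gtrsim z$. Hence $A\lesssim V_q/\delta$ by \eqref{eq-slice}. By Lemma \ref{lem-cell}, the points with given $t,\delta,q$ contribute $\lesssim t\delta^{-2}V_q$.

On $U_q$ we have $d_\lambda\le3z$. By \eqref{eq-dist} and the definition of a deep point, $U_q$ lies within distance $\lesssim\delta\min(1,\delta^{1/(2n+1)})$ of $\dd\Phi$. The cells are disjoint, so the points with given $t,\delta$ contribute $\lesssim(t/\delta)\min(1,\delta^{1/(2n+1)})$. The sum of these numbers over dyadic $\delta$ and $t\le\min(\delta,3)$ is $\lesssim1$.
\end{proof}

Let $A_\lambda$ be the lattice volume of the section $\Phi\cap\{d_\lambda=z_\lambda\}$.

\begin{lemma}\label{lem-shallow}
The shallow points with a given $\lambda$ contribute $\lesssim A_\lambda+z_\lambda$ to \eqref{eq-goal}.
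\end{lemma}
\begin{proof}
Let $\lambda$ attain its maximum and minimum on $\Phi$ at $p_0$ and $p_1$. Then $W=\lambda(p_0-p_1)\ge2$, since $\Phi$ contains a unit ball. Write points of $\Phi$ as $p_0+x+z(p_1-p_0)/W$, where $x\in L$ and $z=d_\lambda\in[0,W]$. The section at level $z$ becomes a convex set $S(z)\subset L$ containing $0$. Convexity of $\Phi$ gives
\begin{equation}\label{eq-nested}
S(z)\subset2S(z')\qquad\text{if }0<z,z'\le1\text{ and }z\le2z' .
\end{equation}

Fix a dyadic $\A$ for which the set
$$Z=\{z\in(0,z_\lambda]:\A\le\vol_LS(z)\le2\A\}$$
is non-empty, and let $z_*=\max Z$. By \eqref{eq-nested} we have $\A\lesssim A_\lambda$, and for a given $\delta$ only boundedly many values of $\A$ occur.

Give $L$ a Euclidean structure in which $S(z_*)$ contains a unit ball and has diameter at most $2n$. Let $dx$ be the Euclidean measure, so that $dp\asymp\A\,dx\,dz$. For $z\in Z$, the section $S(z)$ lies in a ball of bounded radius about $0$ and has Euclidean volume $\gtrsim1$. By \eqref{eq-centroid}, $B_c\cap L$ is then comparable to the unit ball, and $A\asymp\A$.

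Let $E$ be the set of our points with given $t$ and $\delta$, with $z\in Z$, and with $a_0\le a<2a_0$. Put $T=\A/(a_0t)$. By \eqref{eq-grad}, $|\nabla_xb|\lesssim T$ on $E$. Let $\tau_1\ge\dots\ge\tau_{n-1}\gtrsim1$ be the eigenvalues of $Q_p|_L$. Let $s=\det Q_p/\det(Q_p|_L)$ be the Schur complement in the coordinates $(x,z)$. As in Lemma \ref{lem-cell},
$$V_p\asymp\A(s\tau_1\cdots\tau_{n-1})^{-1/2},\qquad\beta_{n-2}(p)\lesssim a_0(\tau_2\cdots\tau_{n-1})^{-1/2},$$
so that $\beta_{n-2}^3V_p^{-2}dp\lesssim a_0^3\A^{-1}s\tau_1\,dx\,dz$.

Consider the gradient of the strictly convex function $\frac12|x|^2+b/T$,
$$\Theta(x,z)=(X,\zeta)=(x+\nabla_xb/T,\ \dd_zb/T).$$
It is injective. Adding a positive form to the block $Q_p|_L$ does not decrease the Schur complement, so the Jacobian of $\Theta$ is at least $s\tau_1/T^2$. Hence
\begin{equation}\label{eq-theta}
t^3\int_E\beta_{n-2}^3V_p^{-2}dp\lesssim a_0\A\,t\int_{\Theta(E)}dX\,d\zeta .
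\end{equation}

On $\Theta(E)$ we have $|X|\le C=C(n)$. To bound $\zeta$, let
$$\chi_X(z)=\tfrac12\dist(X,S(z))^2 .$$
This is a convex function on $[0,W]$ with values in $[0,C^2/2]$. Denote its right derivative by $\chi_X'$. Since $\nabla b(p)\in nK_p$, every $x'\in S(z')$ satisfies $(X-x)\cdot(x'-x)+\zeta(z'-z)\le n/T$. Expanding $|X-x'|^2$ and minimizing over $x'$, we get
$$\chi_X(z')\ge\chi_X(z)+\zeta(z'-z)-n/T .$$
Taking $z'=z/2$ and $z'=3z/2$ gives
$$\chi'_X(\delta/2)-\frac{2n}{T\delta}\le\zeta\le\chi'_X(3\delta)+\frac{2n}{T\delta}.$$
So the integral on the right of \eqref{eq-theta} is $\lesssim(\theta_\delta+1/T)/\delta$, where
$$\theta_\delta=\delta\int_{|X|\le C}\bigl(\chi'_X(3\delta)-\chi'_X(\delta/2)\bigr)dX .$$
The numbers $\theta_\delta$ do not depend on $t$ or $a_0$. Integration by parts, together with $\chi_X'(1)\le\chi_X(2)$, shows that
$$\sum_{\delta\le z_\lambda}\theta_\delta\lesssim\sup_{|X|\le C}\int_{(0,1]}z\,d\chi_X'(z)\lesssim1 .$$

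Thus \eqref{eq-theta} is $\lesssim a_0\A\theta_\delta\,t/\delta+a_0^2t^2/\delta$. Summing over dyadic $a_0\lesssim1$ and $t\le\delta$ we get $\lesssim\A\theta_\delta+\delta$. Summed over $\delta$ and $\A$, the first terms give $\lesssim A_\lambda$. The second terms give $\lesssim z_\lambda$, as each $\delta$ occurs with boundedly many $\A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Clearly $\sum_\lambda z_\lambda\lesssim1$. By Corollary \ref{cor-chain} and Lemmas \ref{lem-deep} and \ref{lem-shallow}, it suffices to show that $\sum_\lambda A_\lambda\lesssim1$, the sum being over primitive $\lambda$.

Let $Y\ge1$ be dyadic and $\rho=Y^{-2n-1}$. Consider the caps $\Phi\cap\{d_\lambda\le\rho\}$ with $Y\le|\lambda|<2Y$. Such a cap contains a double cone of total height $\rho$ over the section at level $z_\lambda$, so its volume is at least $\rho A_\lambda/n$. All the caps lie within distance $\rho/Y$ of $\dd\Phi$.

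Two of the caps meet in volume $\lesssim\rho^2$. Indeed, $|\lambda\wedge\mu|\ge1$ for independent $\lambda,\mu\in M$, and opposite caps do not overlap. There are $\lesssim Y^n$ caps. The sum of their volumes is at most the volume of their union plus the volumes of the pairwise intersections, so
$$\rho\sum_{Y\le|\lambda|<2Y}A_\lambda\lesssim\rho/Y+Y^{2n}\rho^2=2\rho/Y .$$
Divide by $\rho$ and sum over $Y$.
\end{proof}

\bigskip
\noindent{\bf\Large Part III. Fronts with many faces.}
\section{Examples}
The exponent $\kappa=1+2+\dots+(n-1)$ counts the lattice covectors whose coordinates have sizes $t^{1-n},\dots,t^{-1},1$. We construct a body in which a prescribed proportion of them give facets, on all scales at once. Let $e_1,\dots,e_n$ be the basis of $N$, and write $\lambda_i=\lambda(e_i)$.

\begin{proof}[Proof of Theorem \ref{thm-lower}]
For $j\ge1$ put $t_j=20^{-j}$ and $\varphi_j=\varphi(t_{j+1})t_j^\kappa$. By the hypothesis, $\sum\varphi_j<\infty$. For a large constant $C=C(n)\ge1$ define
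$$\ell_j=C\sum_{i\ge1}2^{-|i-j|}(\varphi_i+2^{-i}).$$
Then $\sum\ell_j<\infty$, $\frac12\le\ell_{j+1}/\ell_j\le2$, $\ell_j\ge C\varphi_j$ and $\ell_j\ge10t_j$. Put
$$Y_j=\sum_{i\ge j}\ell_i,\qquad p_j=-2t_je_1+Y_je_2,$$
and
\begin{align*}
w^\pm_{j,1}&=\pm t_je_1-\ell_je_2,\\
w^\pm_{j,r}&=\pm t_je_r-e_{r+1}\qquad(2\le r\le n-1),\\
w^\pm_{j,n}&=\pm t_je_n .
\end{align*}
Let $\Phi$ be the closed convex hull of all the points $p_j+w^\pm_{j,r}$. It is a convex body containing the points $p_j$. If $\lambda_r$ is the last non-zero coordinate of $\lambda\in M$, then $\max_\pm\lambda(w^\pm_{j,r})=t_j|\lambda_r|\ge t_j$. Hence $F(p_j)\ge t_j$.

Let $M_j$ be the set of $\lambda\in M$ such that $\lambda_n=1$,
$$\frac{\ell_j}{4t_j}\le\frac{\lambda_1}{\lambda_2}\le\frac{\ell_j}{2t_j},\qquad\text{and}\qquad\frac1{2t_j}\le\frac{\lambda_r}{\lambda_{r+1}}\le\frac1{t_j}\quad(2\le r\le n-1).$$
Choosing $\lambda_{n-1},\dots,\lambda_1$ in turn, we see that $\#M_j\gtrsim\ell_jt_j^{-\kappa}$. We claim that $d_\lambda(p_j)=t_j$ for all $\lambda\in M_j$.

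First, $\lambda(w^\pm_{j,r})\le0$ for $r<n$, and $\lambda(w^\pm_{j,n})=\pm t_j$. Now let $i\ne j$. Since $\lambda_1\ge\dots\ge\lambda_n>0$, we have $\lambda(w^\pm_{i,r})\le t_i\lambda_1$. So it suffices to check that $\lambda(p_i)+t_i\lambda_1\le\lambda(p_j)$. With $s=\lambda_1/\lambda_2$ this reads
$$Y_i-Y_j\le(t_i-2t_j)s .$$
If $i>j$, the left-hand side is at most $-\ell_j\le-2t_js$. If $i=j-m$ with $m\ge1$, it is at most $2^{m+1}\ell_j\le(20^m-2)\ell_j/4$, which does not exceed the right-hand side. This proves the claim.

Thus all covectors of $M_j$ are active at $p_j$, and $F(p_j)=t_j$. The body $\Phi+\B$ has $C^1$ boundary. By Lemma \ref{lem-ball}, for $t_{j+1}<t\le t_j$ its front satisfies
$$f_k(t)\ge2^{-n}\#M_j\gtrsim C\varphi(t_{j+1})\ge C\varphi(t).$$
It remains to take $C$ large.
\end{proof}

\begin{remark}
The bound $C_n(D/t)^\kappa$ is also sharp up to the constant. Given $t_0\le\frac1{20}$, let $\varphi$ equal $t_0^{-\kappa}$ on $(0,t_0]$ and vanish elsewhere. Then $\sum\ell_j\lesssim1$, so the body above has diameter $\lesssim1$, while $f_k(t_0)\ge t_0^{-\kappa}$.
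\end{remark}

\bigskip
\noindent{\bf\Large Part IV. Fronts of uniformly convex bodies.}
\section{Face numbers as integrals}
By Alexandrov's theorem, $h$ has a second order Taylor expansion almost everywhere. The {\em affine surface area} of $\Phi$ is
$$\Omega(\Phi)=\int_{S^{n-1}}\bigl(\det D^2h(u)|_{u^\perp}\bigr)^{n/(n+1)}du .$$
We call $\Phi$ {\em uniformly convex} if there is $R>0$ with the following property: for each unit covector $u$, the body $\Phi$ lies in a ball of radius $R$ having the same support hyperplane with outer normal $u$. Equivalently, if $x_u\in\Phi$ maximizes $u$, then
\begin{equation}\label{eq-uc}
|p-x_u|^2\le2R\,d_u(p)\qquad\text{for all }p\in\Phi .
\end{equation}
Every body with $C^2$ boundary of positive curvature is uniformly convex.

\begin{theorem}\label{thm-asymp}
There are constants $0<c_{n,k}<\infty$, $0\le k\le n-1$, such that every uniformly convex body satisfies
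$$\lim_{t\to0}t^\alpha f_k(t)=c_{n,k}\,\Omega(\Phi).$$
For an arbitrary convex body, $\liminf_{t\to0}t^\alpha f_k(t)\ge c_{n,k}\,\Omega(\Phi)$.
\end{theorem}
Since $\alpha<\kappa$, Theorem \ref{thm-lower} shows that the first statement fails for general bodies.

Fix $\xi_0\in\mr$ with coordinates linearly independent over $\Q$. It is non-constant on every edge of every front. For a vertex $x$ of $\Phi(t)$, let $\nu(x)$ be the number of $k$-faces on which $\xi_0$ attains its maximum at $x$. Then $f_k(t)=\sum_x\nu(x)$.

Divide $\mr$ into the $2n$ cones over the facets of the cube $[-1,1]^n$. After a signed permutation of coordinates, any one of them is spanned by the covectors $(\eta,1)$ with $\eta\in P=[-1,1]^{n-1}$. For almost every $\eta$, the covector $(\eta,1)$ is maximized on $\Phi(t)$ at a single vertex $x$. Put $\epsilon=t^{1/(n+1)}$ and
$$r_t(\eta)=\epsilon^{n-1}\max\{s:s(\eta,1)\in\Delta_x\},\qquad\psi_t(\eta)=\frac{\nu(x)\,r_t(\eta)^n}{n\vol\Delta_x}.$$
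Integrating $\nu(x)/\vol\Delta_x$ over each $\Delta_x$ along rays, we see that $t^\alpha f_k(t)$ is the sum of the $2n$ integrals $\int_P\psi_t\,d\eta$. Lemma \ref{lem-count} and the inclusion $\Delta_x\subset tK_x$ give
\begin{equation}\label{eq-psi}
\psi_t\lesssim r_t^n,\qquad d_{(\eta,1)}(x)\le\epsilon^{2n}/r_t(\eta).
\end{equation}

Let $H_\eta$ be the Hessian of $\eta\mapsto h(\eta,1)$. For $u=(\eta,1)/|(\eta,1)|$ we have $du=(1+|\eta|^2)^{-n/2}d\eta$ and $\det D^2h(u)|_{u^\perp}=(1+|\eta|^2)^{(n+1)/2}\det H_\eta$. So $\Omega(\Phi)$ is the sum of the $2n$ integrals $\int_P(\det H_\eta)^{n/(n+1)}d\eta$. Hence we may treat one cone at a time.

Let $\mathbf P$ be the $\operatorname{SL}_n(\R)$-invariant probability measure on the space of lattices of covolume $1$ in $\R^n$. We need the following case of \cite[Theorem 1.2]{St}: {\em if an open ellipsoid of volume $V$ has the origin on its boundary, then a $\mathbf P$-random lattice misses it with probability $\lesssim V^{-2}$.}

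\begin{lemma}\label{lem-tail}
If $\Phi$ is uniformly convex, then for $t\le1$ and $r\ge1$ the set $\{\eta\in P:r_t(\eta)\ge r\}$ has measure at most $C(n,R)\,r^{-n-1}$. In particular, the functions $\psi_t$ are uniformly integrable.
\end{lemma}
\begin{proof}
Here constants may depend on $R$. Suppose that $r_t(\eta)\ge r$, and put $u=(\eta,1)/|(\eta,1)|$ and $\delta=\epsilon^{2n}/r\le1$. By \eqref{eq-psi}, $d_u(x)\le\delta$. For a unit covector $v$ and $p\in\Phi$, \eqref{eq-uc} gives
\begin{align*}
v(p-x)&\le\delta-d_u(p)+|v-u|\Bigl(\sqrt{2Rd_u(p)}+\sqrt{2R\delta}\Bigr)\\
&\le2\delta+R|v-u|^2 .
\end{align*}
Since $F(x)=t$, the pair $(\Lambda,u)$ with $\Lambda=M$ satisfies
\begin{equation}\label{eq-star}
|\lambda|\Bigl(\delta+\bigl|\lambda/|\lambda|-u\bigr|^2\Bigr)\ge\gamma t\qquad\text{for all }\lambda\in\Lambda\setminus0,
\end{equation}
with a constant $\gamma>0$.

Fix a neighbourhood of the identity in $\operatorname{SL}_n(\R)$ on which $\|g^{\pm1}\|\le2$ and $g\mapsto gM$ is injective. Its elements act on the sphere by uniformly bi-Lipschitz maps. So the pair $(gM,gu/|gu|)$ also satisfies \eqref{eq-star}, with a smaller constant $\gamma'$. Average over $g$ and use Fubini's theorem. The measure that we estimate is at most a constant times the probability that a random pair $(\Lambda,u)$ satisfies \eqref{eq-star} with $\gamma'$.

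For $\lambda=y+su$ with $y\perp u$ and $s>0$, the left-hand side of \eqref{eq-star} is at most $\frac32(s\delta+|y|^2/s)$. Thus such a $\Lambda$ misses the ellipsoid $\{\delta s^2+|y|^2<\frac23\gamma'ts\}$. This ellipsoid has the origin on its boundary, and its volume is $\asymp t^n\delta^{-(n+1)/2}=r^{(n+1)/2}$. Now apply Str\"ombergsson's bound, and then \eqref{eq-psi}.
\end{proof}

\section{The front of an osculating paraboloid}
Let $\eta$ be a point where $H_\eta$ exists, and let $x_\eta\in\Phi$ maximize $(\eta,1)$. Consider the volume-preserving map
$$J(\xi',\xi_n)=(y,s)=\bigl((\xi'-\xi_n\eta)/\epsilon,\ \epsilon^{n-1}\xi_n\bigr)$$
and the lattice $\Lambda_{t,\eta}=JM$. Let $\Phi_{t,\eta}$ be the affine image of $\Phi$ with support function $h_{t,\eta}(J\xi)=d_\xi(x_\eta)/t$. The same affine map takes $\Phi(t)$ to the time $1$ front of $\Phi_{t,\eta}$ with respect to the covectors $\Lambda_{t,\eta}$.

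The map $J$ takes $(\eta,1)$ to a positive multiple of $e=(0,1)$, and $r_t(\eta)=\max\{s:se\in J\Delta_x\}$. As $t\to0$, we have
$$\epsilon J\xi_0\to\omega_\eta=(\xi_0'-\xi_{0,n}\eta,\,0).$$
Since $\xi'/\xi_n=\eta+\epsilon^ny/s$, the Taylor expansion gives
\begin{equation}\label{eq-limit}
h_{t,\eta}(y,s)\to H_\eta(y)/2s\qquad\text{locally uniformly on }\{s>0\},
\end{equation}
where $H_\eta$ is viewed as a quadratic form.

By the theorems of Egorov and Lusin, $P$ is exhausted up to measure zero by compact sets $E$ on which $H_\eta$ is continuous, $\omega_\eta\ne0$, and the Taylor expansion is uniform. On such a set, \eqref{eq-limit} persists along sequences $t_j\to0$, $\eta_j\to\eta$.

Let $H$ be positive definite, and let $\omega\ne0$ have $s=0$. Let $\Pi$ be the solid paraboloid whose support function $h_\Pi$ is $H(y)/2s$ for $s>0$, and $+\infty$ at all other non-zero covectors. Its time $1$ front with respect to a lattice $\Lambda$ is non-empty by \eqref{eq-dist}. At the point of $\dd\Pi$ with normal $(y_0,1)$ we have $d_{(y,s)}=H(y-sy_0)/2s$, and this takes arbitrarily small values on $\Lambda\cap\{s>0\}$ by Dirichlet's theorem. So the front lies in the interior of $\Pi$ and is locally polyhedral.

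Call $\Lambda$ {\em generic} for $(H,\omega)$ if the following two conditions hold.
\begin{itemize}
\item Neither $e$ nor $\omega$ lies in a hyperplane spanned by vectors of $\Lambda$.
\item No $n+1$ of the hyperplanes $\{d_\lambda=1\}$, with $\lambda\in\Lambda$ primitive and $s>0$, have a common point.
\end{itemize}
Almost every lattice is generic. This is clear for the first condition. For the second, write $\Lambda=g\Z^n$ and $\lambda_i=gm_i=(y_i,s_i)$, where the $m_i\in\Z^n$ are pairwise non-proportional, and take a non-trivial relation $\sum a_im_i=0$. A common point forces $\sum a_i(H(y_i)/2s_i-1)=0$. This rational function of $g$ is not identically zero. Indeed, if $a_i\neq0$, it has a pole at a matrix for which $s_i=0$ and all other $s_l\neq0$.

For generic $\Lambda$, the maximum of $e$ on the front is attained at a vertex $p$ with exactly $n$ active covectors $\lambda_1,\dots,\lambda_n$. They form a basis of $\R^n$ in which $e$ has positive coordinates. Let $\Delta=\conv(0,\lambda_1,\dots,\lambda_n)$ and $r=\max\{s:se\in\Delta\}$. Let $\iota$ be the number of positive coordinates of $\omega$ in this basis, and put
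$$\psi(H,\omega,\Lambda)=\binom \iota k\frac{r^n}{n\vol\Delta}.$$

If $H$ is degenerate, we put $\psi=0$, and call $\Lambda$ generic if $\Lambda+\ker H$ is dense in $\R^n$. Here $\ker H\subset\{s=0\}$. This again holds for almost every $\Lambda$, by Kronecker's theorem.

\begin{lemma}\label{lem-cont}
Let $t_j\to0$ and $\eta_j\to\eta$ in $E$. Suppose that $\Lambda_{t_j,\eta_j}$ converges to a lattice $\Lambda$ which is generic for $(H_\eta,\omega_\eta)$. If $H_\eta$ is positive definite, or if $\Phi$ is uniformly convex, then $\psi_{t_j}(\eta_j)\to\psi(H_\eta,\omega_\eta,\Lambda)$.
\end{lemma}
\begin{proof}
Write $H=H_\eta$, $h_j=h_{t_j,\eta_j}$, and $\Lambda_{t_j,\eta_j}=g_j\Lambda$ with $g_j\to1$.

Suppose that $H$ is positive definite. We claim that
\begin{equation}\label{eq-liminf}
\liminf h_j(\xi_j)\ge h_\Pi(\xi)\qquad\text{whenever }\xi_j\to\xi=(y,s)\neq0 .
\end{equation}
For $s>0$ this is \eqref{eq-limit}. For $s\le0$ and any $(y',s')$ with $s'>-s$, subadditivity bounds the lower limit from below by
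$$\frac{H(y+y')}{2(s+s')}-\frac{H(y')}{2s'}.$$
Take $y'=0$ if $y\ne0$, and $y'\neq0$ if $y=0$. In both cases this expression tends to $+\infty$ as $s'\downarrow-s$, which proves the claim.

By \eqref{eq-liminf} and compactness of the sphere, a fixed ball about $p$ lies in $\Phi_{t_j,\eta_j}$ for large $j$. So near $p$ the front is cut out by the covectors $g_j\lambda$, with $\lambda$ in a fixed finite subset of $\Lambda$. By \eqref{eq-liminf}, in a smaller fixed ball the inequalities with $\lambda\ne\lambda_1,\dots,\lambda_n$ are strict for large $j$. By \eqref{eq-limit}, the remaining $n$ hyperplanes meet at a point tending to $p$.

This point is a simple vertex of the front, and $e$ is interior to its normal cone. Hence it is the image of the vertex $x$ defining $\psi_{t_j}(\eta_j)$, and $J\Delta_x=g_j\Delta$. For large $j$ the covector $J\xi_0$ has $\iota$ positive coordinates in the basis $g_j\lambda_1,\dots,g_j\lambda_n$. So $\xi_0$ decreases along exactly $\iota$ of the $n$ edges issuing from $x$, and $\nu(x)=\binom\iota k$. The convergence follows.

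Suppose now that $H$ is degenerate and $\Phi$ is uniformly convex. By \eqref{eq-psi} it suffices to show that $r_{t_j}(\eta_j)\to0$. Assume that along a subsequence these numbers are bounded away from $0$. By \eqref{eq-psi} and \eqref{eq-uc}, the corresponding vertices satisfy $d_{(\eta_j,1)}(x)=O(\epsilon^{2n})$ and $|x-x_{\eta_j}|=O(\epsilon^n)$. This means that their images in $\Phi_{t_j,\eta_j}$ are bounded. Let $p$ be a limit point of the images.

The function $\phi(\xi)=H(y)/2s-\xi(p)$ is non-negative on $\{s>0\}$, and is at least $1$ on $\Lambda\cap\{s>0\}$. Non-negativity forces $\xi(p)=0$ for $\xi\in\ker H$. So the non-empty open set $\{s>0,\ \phi<1\}$ is invariant under translations by $\ker H$. It therefore meets $\Lambda$, a contradiction.
\end{proof}

\section{Averaging over lattices}
We use the equidistribution of expanding horospheres in the following form, see \cite[Theorem 4]{Ma}. {\em If $\eta$ is a random point of $\R^{n-1}$ with an absolutely continuous law, then as $t\to0$ the pair $(\eta,\Lambda_{t,\eta})$ converges in distribution to $(\eta,\Lambda)$, where $\Lambda$ is independent of $\eta$ and has law $\mathbf P$.} The statement in \cite{Ma} concerns the dual lattices, and duality preserves $\mathbf P$.

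\begin{proof}[Proof of Theorem \ref{thm-asymp}]
Let $H$ be positive definite. Put $\sigma=(\det H)^{-1/(n+1)}$, and let $O$ be an orthogonal matrix. The map
$$(y,s)\mapsto(\sigma^{1/2}OH^{1/2}y,\ \sigma s)$$
has determinant $\pm1$, so it preserves $\mathbf P$. It transforms $H(y)/2s$ into $|y|^2/2s$, and multiplies $r$ by $\sigma$. For a suitable $O$ it takes $\omega$ to a positive multiple of any prescribed $\omega_0\neq0$ with $s=0$. Hence
\begin{equation}\label{eq-scale}
\int\psi(H,\omega,\Lambda)\,d\mathbf P=c_{n,k}(\det H)^{n/(n+1)},
\end{equation}
where $c_{n,k}=\int\psi(\operatorname{Id},\omega_0,\Lambda)\,d\mathbf P$ does not depend on $\omega_0$.

For a generic $\Lambda$ the covectors $\lambda_i$ all have $s>0$. So for some $a>0$ the covector $\lambda_1+\dots+\lambda_{n-1}-a\lambda_n$ has $s=0$. Thus $\iota=n-1\ge k$ for a non-empty open set of directions $\omega_0$. Averaging over $\omega_0$, we get $c_{n,k}>0$.

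Let $\eta$ be uniformly distributed on one of the sets $E$, of positive measure, and let $t_j\to0$. By Skorokhod's representation theorem, we may realize the convergence of $(\eta,\Lambda_{t_j,\eta})$ as almost sure convergence. The limit lattice is almost surely generic. Lemma \ref{lem-cont}, Fatou's lemma and \eqref{eq-scale} give
$$\liminf_{j\to\infty}\int_E\psi_{t_j}\,d\eta\ge c_{n,k}\int_E(\det H_\eta)^{n/(n+1)}d\eta .$$
Exhausting $P$ and summing over the $2n$ cones, we obtain the second statement of the theorem. Applied to a ball, together with Lemma \ref{lem-tail}, it shows that $c_{n,k}<\infty$.

If $\Phi$ is uniformly convex, then Lemma \ref{lem-cont} applies at every $\eta\in E$, and the functions $\psi_t$ are uniformly integrable by Lemma \ref{lem-tail}. So the integrals over $E$ converge to the right-hand side above. The integrals over $P\setminus E$ are uniformly small when $P\setminus E$ has small measure. This proves the first statement.
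\end{proof}

\end{document}
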